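\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\ka}{\mathsf{K^b}(A)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Full exceptional sequences for gentle algebras]{Full exceptional sequences for gentle algebras by sliding letters}
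\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Schroll proved that the perfect derived category of a gentle algebra has a full exceptional sequence exactly when its surface is unpunctured and carries at least two $\circ$-marked points. We give a short algebraic proof over any field, which uses no classification of objects, morphisms, silting complexes or surfaces. The sequence is built by one move on the maximal paths of the algebra, and the case of a single marked point is excluded by a parity argument. Combined with the geometric model and a surgery on arcs, the same move gives a short proof of their transitivity theorem in genus zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A full exceptional sequence breaks a triangulated category into pieces which are derived categories of division algebras. Such sequences come from the study of vector bundles on projective spaces \cite{R90}, and the braid group acts on them by mutation \cite{B90}. Whether a given category has one is usually hard to decide.

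For the perfect derived category $\ka$ of a gentle algebra $A$, the question was settled by Chang and Schroll \cite{CS22}. Their answer is stated in terms of the marked surface of $A$, which has $\circ$-points and $\bullet$-points on its boundary and possibly punctures in its interior. Write $\mathbb{T}_{(g,1,1)}$ for the surface of genus $g\geq1$ with one boundary component and one $\circ$-point. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theoremA}[Theorem \ref{thm:existence}]\label{thm:A}
For a connected gentle algebra $A$ with marked surface $(S,M,P)$, the following conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $\ka$ has a full exceptional sequence;
\item the surface has no punctures and at least two $\circ$-points;
\item the surface has no punctures and is not homeomorphic to any $\mathbb{T}_{(g,1,1)}$.
\end{enumerate}
\end{theoremA}

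The proof in \cite{CS22} first identifies full exceptional sequences with certain dissections of the surface. This rests on the classification of indecomposable complexes \cite{BM03}, on the description of their morphisms \cite{ALP16}, on the translation of both into curves \cite{OPS18}, and on silting theory \cite{AI12,APS23}. Dissections are then exhibited on model surfaces and extended by adding marked points and boundary components. The later treatments known to us, for graded algebras \cite{CJS22} and through branched coverings \cite{CHS25}, take the existence of these dissections from \cite{CS22}.

We use none of these results for Theorem \ref{thm:A}, and the surface is needed only to state it. We record the maximal paths of $A$ as words in which every vertex of the quiver occurs twice. A computation with one mapping cone shows that the move
\[
(uxev,\ u'ev')\ \longleftrightarrow\ (uev,\ u'exv')
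\]
preserves the derived category, provided that gradings are allowed. Repeating the move turns $e$ into a source, which can be split off, and a short induction on the number of letters yields the sequence. The only external input is derived Morita theory \cite{K94}. Conversely, a full exceptional sequence forces finite global dimension and a class with Euler form $1$, whereas the Euler form of a single word is even.

We also reprove the transitivity theorem of \cite{CS22}, a case of a conjecture of Bondal and Polishchuk \cite{BP94} which fails for some surfaces of higher genus \cite{CHS25}.

\begin{theoremA}[Theorem \ref{thm:transitivity}]\label{thm:B}
If $A$ is a gentle algebra with $n$ vertices whose surface has genus zero, then any two full exceptional sequences in $\ka$ lie in the same orbit of $\Z^n\rtimes B_n$.
\end{theoremA}

For this second theorem we do use the geometric model, in its graded form. We also keep the plan of \cite{CS22}, which is to join any two exceptional arcs by a chain of exceptional pairs and to induct. Their analysis of lifts of dissections is replaced by passing to perpendicular categories, as in \cite{C93}, and their case-by-case construction of the chain is replaced by Hatcher's surgery \cite{H91}. We do not discuss the results of \cite{CS22} on completions and dualities.

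Several of our tools have earlier forms. The words are the marked ribbon graph of \cite{S15,OPS18}. The move is an arc slide, see \cite[Definition 5.2]{IQZ20}; that it is a derived equivalence also follows from \cite{HKK17}, but we prove it directly. Removing a letter corresponds to the surface cuts of \cite{CS22,CJS22}. Our formula for the Euler form is a special case of \cite[Theorem A]{JM24}. What we add is the induction in Proposition \ref{prop:sufficient}, and the observation that these elementary tools suffice.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:slide} treats the move. Theorem \ref{thm:A} is proved in Section \ref{sec:existence} and Theorem \ref{thm:B} in Section \ref{sec:braid}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an arbitrary field. Paths are composed from left to right, maps from right to left, and modules are right modules. The side does not matter, since the duality $\Hom_A(-,A)$ reverses full exceptional sequences.

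\subsection{Gentle algebras and systems of words}

\begin{definition}
A \emph{system} $W$ is a finite unordered family of words, possibly empty, in which every letter occurs exactly twice in total. An occurrence of a letter is called a \emph{position}. The algebra $\La(W)$ has a basis consisting of orthogonal idempotents $1_x$, one for each letter $x$, and \emph{symbols} $[h,h']$, one for each pair of positions $h<h'$ in the same word. If $h,h'$ carry the letters $x,y$, then $[h,h']\in1_x\La(W)1_y$. Symbols multiply by the rule
\begin{equation}\label{eq:rule}
[g,g'][h,h']=\begin{cases}[g,h']&\text{if the positions $g'$ and $h$ are equal,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{definition}

If a position $h$ is not the last in its word, let $h^+$ be the next position, and let $\varphi(h)$ be the other occurrence of the letter at $h^+$. A \emph{puncture} of $W$ is a periodic orbit of the partial map $\varphi$. A word is \emph{closed} if it is non-empty and contains both occurrences of each of its letters.

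We recall the definition of the surface model \cite{OPS18,APS23}. A marked surface $(S,M,P)$ is a compact oriented surface with non-empty boundary, with a finite set $M$ of alternating $\circ$- and $\bullet$-points meeting every boundary component, and a finite set $P$ of interior $\bullet$-points, the punctures. The unpunctured disk with one $\circ$-point is excluded. An \emph{admissible dissection} $\Delta$ is a set of non-crossing arcs between $\circ$-points which cuts $S$ into polygons with one $\bullet$-point each. Its algebra $A(\Delta)$ has a vertex for each arc, and an arrow for each pair of arc ends which are consecutive in the anticlockwise order at a $\circ$-point. A path of length two is a relation if its arrows use different ends of the middle arc. The gentle algebras are the algebras $A(\Delta)$, and $(S,M,P)$ is by definition the marked surface of $A(\Delta)$.

List the arcs at each $\circ$-point in anticlockwise order. This gives a system $W(\Delta)$ with $A(\Delta)=\La(W(\Delta))$, the arrows being the symbols $[h,h^+]$. Iterating $\varphi$ walks along the sides of a polygon until a boundary segment is met, and the polygons with no boundary segment are those containing a puncture. Thus
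\begin{equation}\label{eq:dictionary}
\begin{gathered}
\text{the words of $W(\Delta)$, all non-empty, correspond to the $\circ$-points,}\\
\text{and the punctures of $W(\Delta)$ correspond to the points of $P$.}
\end{gathered}
\end{equation}

\subsection{Perfect derived categories}

A \emph{grading} of $\La=\La(W)$ assigns an integer degree to each arrow. We regard $\La$ as a dg algebra with zero differential. Its perfect derived category $\per\La$ is generated by the modules $P_x=1_x\La$, and for an ungraded algebra $A$ we have $\per A=\ka$. Writing $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$, we have $\Hom^*(P_y,P_x)=1_x\La1_y$.

We use two standard facts \cite[Sections 4 and 6]{K94}. First, if a dg module $T$ is a finite iterated cone of shifts of the $P_x$, with dg endomorphism algebra $E$, then $\thick(T)\simeq\per E$. Secondly, a quasi-isomorphism of dg algebras induces an equivalence of their perfect derived categories. Both equivalences match the summands defined by corresponding closed idempotents.

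\subsection{Exceptional sequences}

Let $\mathcal T$ be a $k$-linear triangulated category. An object $X$ is \emph{exceptional} if $\Hom^*(X,X)$ is a division algebra concentrated in degree zero. A sequence $(X_1,\dots,X_n)$ of such objects is \emph{exceptional} if $\Hom^*(X_i,X_j)=0$ for $i>j$, and \emph{full} if it generates $\mathcal T$ as a thick subcategory.

Let $X$ be exceptional, assume that all $\Hom^*(X,Y)$ are finite dimensional, and put $X^\perp=\{Y\mid\Hom^*(X,Y)=0\}$. A homogeneous basis of $\Hom^*(X,Y)$ over $\End(X)$ gives a triangle
\begin{equation}\label{eq:triangle}
X'\longrightarrow Y\longrightarrow L_XY\longrightarrow X'[1],
\end{equation}
where $X'$ is a finite sum of shifts of $X$ and $L_XY\in X^\perp$. The resulting functor $L_X\colon\mathcal T\to X^\perp$ is left adjoint to the inclusion, hence exact. So a set of objects of $X^\perp$ generates $X^\perp$ if and only if, together with $X$, it generates $\mathcal T$. In particular, the full exceptional sequences ending in $X$ are obtained by appending $X$ to those of $X^\perp$.

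\section{Sliding and cutting}\label{sec:slide}

Below, $e,f,x,y$ are letters, $s,t,u,v,w$ are possibly empty words, and dots stand for words which are left unchanged. Passing in either direction between the two systems of the next lemma is called a \emph{slide over $e$}.

\begin{lemma}\label{lem:slide}
Let $W=(uxev,\ u'ev',\dots)$ and $W'=(uev,\ u'exv',\dots)$. For every grading of one of $\La(W)$ and $\La(W')$, there are a grading of the other and a triangle equivalence $\per\La(W)\simeq\per\La(W')$ which preserves $P_e$.
\end{lemma}

\begin{proof}
Fix a grading of $\La=\La(W)$. We replace $P_x$ by the cone of the map $P_e\to P_x$ given by the displayed subword $xe$, and compute the endomorphism algebra.

Let $P_f$ be a shifted copy of $P_e$, where $f$ is a new letter, and let $E$ be the graded endomorphism algebra of $\La\oplus P_f$. It has a basis given by the idempotents and symbols of the system
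\[
(u\,x_1f_1e_1\,v,\quad u'\,e_2f_2\,v',\ \dots),
\]
where the subscripts serve to name positions. Here $[f_1,e_1]$ and $[e_2,f_2]$ are the two identifications between $P_e$ and $P_f$. Every other symbol is the map obtained by reading $f_i$ as $e_i$. Rule \eqref{eq:rule} holds in $E$, except possibly when $g'\neq h$ and one factor is an identification.

Choose the shift so that $a=[x_1,f_1]$ has degree $1$. With differential $a$, the module $\La\oplus P_f$ is the sum of the desired cone and the $P_y$ with $y\neq x,f$. These include $P_e$, so it generates $\per\La$. Hence $\per\La\simeq\per E$, where $E$ has the differential $dz=az-(-1)^{|z|}za$. Explicitly,
\begin{gather*}
d1_f=-d1_x=a,\qquad d[f_1,h]=[x_1,h]\quad(h\text{ in }e_1v),\\
d[h,x_1]=\pm[h,f_1]\quad(h\text{ in }u),
\end{gather*}
and $d$ kills all other basis elements.

Let $B\subset E$ be spanned by $1_x+1_f$, the $1_y$ with $y\ne x,f$, and the symbols which do not start at $x_1$ or $f_1$. Let $J\subset B$ be spanned by the $[h,x_1]$ and $[h,f_1]$ with $h$ in $u$. Both are subcomplexes. The first line of formulas shows that $E/B$ is acyclic, and the second that $J$ is acyclic.

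The only identification in $B$ is $[e_2,f_2]$, and no symbol in $B$ starts at $f_1$. So the only products of symbols in $B$ which violate \eqref{eq:rule} are
\[
[h,e_1][e_2,f_2]=[h,f_1]\in J\qquad(h\text{ in }u).
\]
It follows that $B$ is a subalgebra, that $J$ is an ideal of $B$, and that \eqref{eq:rule} holds in $B/J$. The symbols surviving in $B/J$ are those which avoid $x_1$ and $f_1$, and the letters $x$ and $f$ now share one idempotent. In other words, $B/J$ is $\La(W')$ with some grading and zero differential. The quasi-isomorphisms $E\leftarrow B\to B/J$ preserve $1_e$ and give the equivalence.

Finally, reversing all words exchanges the roles of $W$ and $W'$ and replaces the algebras by their opposites. Since $\mathbf R\!\Hom(-,\La)$ is a duality between $\per\La$ and $\per\La^{\rm op}$ preserving $P_e$, the other direction follows.
\end{proof}

\begin{definition}
If a letter $e$ occurs in two different words of $W=(uev,\ u'ev',\dots)$, the \emph{cut} of $W$ at $e$ is the system $W/e=(uv',\ u'v,\dots)$.
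\end{definition}

\begin{corollary}\label{cor:cut}
In this situation put $s=uv'$ and $t=u'v$.
\begin{enumerate}[\rm(1)]
\item Slides over $e$ transform $W$ into $(et,\ es,\dots)$.
\item For every grading of $\La(W)$ we have $\Hom^*(P_e,P_e)=k$, and $P_e^\perp\simeq\per\La(W/e)$ for some grading of $\La(W/e)$.
\item $W$ has a puncture if and only if $W/e$ has one.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Slide the letters of $u$, and then those of $u'$.

(2) By (1) and Lemma \ref{lem:slide} we may assume that $W=(et,\ es,\dots)$. Then no symbol ends at $e$. So $\Hom^*(P_e,P_e)=k$, and the $P_y$ with $y\neq e$ lie in $P_e^\perp$ and hence generate it. The dg endomorphism algebra of their sum is $\La(W/e)$.

(3) The map $\varphi$ of $W/e$ is obtained from that of $W$ by skipping the two positions of $e$. No orbit consists of these positions alone, as $e$ is not followed by $e$ in any word.
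\end{proof}

\section{The existence of full exceptional sequences}\label{sec:existence}

We first construct the sequences. The system in the next statement need not be connected.

\begin{proposition}\label{prop:sufficient}
Let $W$ be a system with no puncture and no closed word. Then, for every grading, $\per\La(W)$ has a full exceptional sequence whose terms have endomorphism algebra $k$.
\end{proposition}

\begin{proof}
We use induction on the number of letters; if there are none, take the empty sequence. By Lemma \ref{lem:slide} and Corollary \ref{cor:cut}\,(2), it is enough to find, possibly after some slides, a cut which again has no puncture and no closed word. Punctures never appear, by Corollary \ref{cor:cut}\,(3) and because slides over $e$ do not change the cut at $e$.

As no word is closed, some letter $e$ occurs in two different words. Write $W/e=(s,t,\dots)$ as above. If neither $s$ nor $t$ is closed, we are done. Otherwise, say, $s$ is closed. Let $x$ be its last letter, so that $s=wxw'x$. The words $w$ and $w'$ have a letter in common. Indeed, if not, then $\varphi$ maps the set of positions of the subword $xw'$ into itself, and $W/e$ has a puncture.

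Now put
\[
W'=(wxw'et,\ ex,\dots),\qquad\text{so that}\qquad W'/x=(w,\ ew'et,\dots).
\]
By Corollary \ref{cor:cut}\,(1), both $W$ and $W'$ slide to $(et,\ es,\dots)$, so they are related by slides. The two displayed words of $W'/x$ share a letter, and its other words are words of $W$. Hence $W'/x$ has no closed word.
\end{proof}

\begin{example}
The system $W=(yxyxe,\ e)$ comes from a torus with one boundary component and two $\circ$-points. Its only cut contains the closed word $yxyx$. One slide gives $W'=(yxye,\ ex)$. Cutting at $x$ gives $(y,\ eye)$, and then cutting at $y$ gives $(e,\ e)$, whose algebra is $k$.
\end{example}

\begin{proposition}\label{prop:necessary}
Let $A=\La(W)$ be non-zero and ungraded, and let $(X_1,\dots,X_n)$ be a full exceptional sequence in $\ka$. Then
\begin{enumerate}[\rm(1)]
\item $A$ has finite global dimension, and $W$ has no puncture;
\item $\End(X_i)=k$ for all $i$;
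\item $W$ has at least two non-empty words.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Y\in\mathsf{D^b}(\operatorname{mod}A)$. As $\Hom^*(X_i,X_j)=0$ for $i>j$, the triangles \eqref{eq:triangle} show that $L_{X_1}\cdots L_{X_n}Y$ lies in every $X_i^\perp$. Since the $X_i$ generate $A$, this object has no cohomology, so it is zero. Thus $Y$ is an iterated extension of shifts of the $X_i$. In particular the simple modules are perfect, and the global dimension is finite.

For an arrow $a_h=[h,h^+]$, the kernel of the projective cover of $a_hA$ is spanned by the symbols starting at $\varphi(h)$. If $h$ lies on a periodic orbit, this kernel is $a_{\varphi(h)}A\neq0$, and the minimal projective resolution of $a_hA$ never ends. So finite global dimension excludes punctures.

(2) Consider the Euler form $\chi(X,Y)=\sum_i(-1)^i\dim\Hom(X,Y[i])$ on $K_0(\ka)$, which is free on the classes of the $P_x$. It is unimodular, because the simple modules $S_y$ are perfect and $\chi(P_x,S_y)=\delta_{xy}$. By the proof of (1), the classes of the $X_i$ generate $K_0(\ka)$. Their Gram matrix is triangular with diagonal entries $\dim\End(X_i)>0$. So they form a basis, and all these entries equal $1$.

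(3) Suppose that all positions lie in one word. Counting pairs of positions gives $\dim1_xA1_x=2$, and $\dim1_xA1_y+\dim1_yA1_x=4$ for $x\neq y$. Therefore
\begin{equation}\label{eq:even}
\chi(c,c)=2\Bigl(\sum_xc_x\Bigr)^2\qquad\text{for every class }c=\sum_xc_x[P_x].
\end{equation}
This is even, while $\chi(X_1,X_1)=1$ by (2).
\end{proof}

\begin{theorem}\label{thm:existence}
For a connected gentle algebra $A$, the three conditions of Theorem \ref{thm:A} are equivalent.
\end{theorem}

\begin{proof}
Write $A=\La(W)$ with $W=W(\Delta)$, and recall \eqref{eq:dictionary}. By Proposition \ref{prop:necessary}, (1) implies (2). The letters of a closed word form a connected component of the quiver, so a closed word would be the only word of $W$. Hence (2) implies (1) by Proposition \ref{prop:sufficient}. Finally, an unpunctured marked surface with one $\circ$-point has one boundary component and is not a disk, so it is some $\mathbb T_{(g,1,1)}$. Thus (2) and (3) are equivalent.
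\end{proof}

The form of the criterion in terms of the quiver, also due to \cite{CS22}, follows at once.

\begin{corollary}
Let $A=kQ/I$ be connected and gentle. Then $\ka$ has a full exceptional sequence if and only if $A$ has finite global dimension and $(|Q_0|,|Q_1|)\neq(2g,4g-1)$ for all $g\geq1$.
\end{corollary}

\begin{proof}
Both conditions imply finite global dimension, so we assume it; then there is no puncture. The number of words is $2|Q_0|-|Q_1|$. If it equals $1$, then $\chi$ modulo $2$ is non-degenerate and, by \eqref{eq:even}, alternating, so $|Q_0|$ is even. Hence there is a single word exactly when $(|Q_0|,|Q_1|)=(2g,4g-1)$ for some $g\ge1$, and Theorem \ref{thm:existence} applies.
\end{proof}

\section{Transitivity of the braid group action}\label{sec:braid}

In this section an exceptional object is required to satisfy $\Hom^*(X,X)=k$. By Proposition \ref{prop:necessary}\,(2), this does not change the set of full exceptional sequences in $\ka$. The group $\Z^n\rtimes B_n$ acts on full exceptional sequences of length $n$ \cite{B90}. Its orbits are generated by shifts of the terms and by the mutations $(X,Y)\mapsto(L_XY,X)$ of consecutive terms.

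\subsection{Chains of exceptional arcs}

Let $W$ be a system without punctures. Its surface $(S,M)$, which may be disconnected, consists of a disk with one $\circ$-point for each non-empty word and a band for each letter, the bands being attached in the order given by the words. We call $W$ \emph{planar} if every component of $S$ has genus zero. We need the following part of the geometric model, see \cite[Section 3 and Theorem 4.3]{HKK17}, \cite{LP20}, and Sections 2, 3 and 5 of the graded version of \cite{OPS18}.

\begin{theorem}\label{thm:model}
Fix a grading of $\La(W)$. Each non-trivial homotopy class $\gamma$ of arcs between $\circ$-points determines, up to shift, an indecomposable object $X_\gamma$ of $\per\La(W)$, and the following hold.
\begin{enumerate}[\rm(1)]
\item Every other indecomposable object $X$ is a band object and has $\Hom(X,X[1])\neq0$.
\item For arcs in minimal position, $\Hom^*(X_\beta,X_\gamma)$ has a basis given by the oriented intersections from $\beta$ to $\gamma$, together with the identity if $\beta=\gamma$. An interior crossing counts once in each direction. A common endpoint counts in one direction only, determined by the order of the two arc ends.
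\item For every admissible dissection $\Delta$ of $(S,M)$, there are a grading of $\La(W(\Delta))$ and an equivalence $\per\La(W)\simeq\per\La(W(\Delta))$ which sends $X_\gamma$ to a shift of $P_\gamma$ for all $\gamma\in\Delta$.
\end{enumerate}
\end{theorem}

By (1) and (2), the exceptional objects are the shifts of the $X_\gamma$ for which $\gamma$ is simple and has distinct endpoints. Such arcs are called \emph{exceptional}. Two of them are \emph{adjacent} if their objects form an exceptional pair in some order. By (2), this holds whenever they do not cross and share at most one endpoint.

\begin{lemma}\label{lem:chain}
If $W$ is planar, any two exceptional arcs $\beta,\gamma$ are joined by a chain of adjacent exceptional arcs.
\end{lemma}

\begin{proof}
Suppose first that the arcs do not cross. We may assume that they are not homotopic and share both endpoints $p,q$. If their component of $S$ has a third $\circ$-point, follow a simple path from that point until it first reaches $\beta\cup\gamma$, and then run alongside the arc it meets to $p$. The resulting arc meets $\beta$ and $\gamma$ only at $p$, so it is adjacent to both. If there is no third point, the component is an annulus with one $\circ$-point on each boundary circle. Cutting it along $\beta$ gives a quadrilateral in which $\gamma$ is a diagonal. So $\beta$ and $\gamma$ appear in the same order at $p$ and at $q$, and they are adjacent.

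In general we induct on the number of crossings. Let $p$ be an endpoint of $\gamma$, let $z$ be the first crossing along $\gamma$ from $p$, and let $q\neq p$ be an endpoint of $\beta$. Let $\beta'$ run alongside $\gamma$ from $p$ until just before $z$, and then alongside $\beta$ to $q$. This arc is exceptional, does not cross $\beta$, and crosses $\gamma$ fewer times than $\beta$ does. So it is joined by chains to both $\beta$ and $\gamma$.
\end{proof}

\subsection{Induction on perpendicular categories}

A punctured surface gives no full exceptional sequences, so the next result contains Theorem \ref{thm:B}.

\begin{theorem}\label{thm:transitivity}
Let $W$ be a planar system without punctures, with any grading. Then every exceptional object of $\per\La(W)$ occurs in a full exceptional sequence, and all full exceptional sequences lie in one orbit.
\end{theorem}

\begin{proof}
We induct on the number of letters, the case of no letters being trivial. Let $\gamma$ be an exceptional arc, and extend it to an admissible dissection $\Delta$. By Theorem \ref{thm:model}\,(3) and Corollary \ref{cor:cut},
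\[
X_\gamma^\perp\simeq\per\La(V),\qquad V=W(\Delta)/\gamma,
\]
where $V$ has no puncture and one letter fewer than $W$. A slide moves the end of one band along the side of another, which does not change the surface. So by Corollary \ref{cor:cut}\,(1) the surface of $V$ is contained in $S$ with a band removed, and $V$ is planar. A closed word of $V$ would give a planar component with a single boundary circle. This is a disk, which cannot be built from one disk and at least one band. Hence Proposition \ref{prop:sufficient} applies to $V$, and $X_\gamma$ is the last term of a full exceptional sequence.

Mutations move any term of a sequence to the last place without changing it. By induction, applied to $X_\gamma^\perp$, all full exceptional sequences containing a shift of $X_\gamma$ therefore lie in one orbit $\mathcal O(\gamma)$.

If $(X_\beta,X_\gamma)$ is an exceptional pair, then $X_\beta$ is an exceptional object of $X_\gamma^\perp$, so by induction it occurs in a full exceptional sequence of $X_\gamma^\perp$. Appending $X_\gamma$ shows that $\mathcal O(\beta)=\mathcal O(\gamma)$. By Lemma \ref{lem:chain}, the orbit $\mathcal O(\gamma)$ does not depend on $\gamma$, and so it contains every full exceptional sequence.
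\end{proof}

\end{document}
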